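\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Imag}{Im}
\title{How Far Good Experience Can Move Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Partners who learn about each other only through a joint activity stop learning when the activity stops. \citet{zhang2026} bounds the beliefs that such experience can produce and obtains a sufficient condition for it to harm both partners. That bound carries a correction for preference persistence, and it does not apply when persistence is high or feedback is exact. We find the best possible bound, at every persistence and every accuracy of feedback. No correction is needed: beliefs always stay below the level that one favorable report would produce at the participation threshold. We determine the exact gap in two senses, for each type distribution as the feedback varies, and for each binary report as the type distribution varies with its mean and variance fixed. The condition under which both partners lose then becomes necessary as well as sufficient. The proof rests on a maximum principle: the estimate of a person's long-run propensity can reach a new high only if the belief about their current preference is at least as high. At the model's baseline, no feedback from the activity, however accurate, can make stopping beneficial to either partner.
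\end{abstract}

\section{Introduction}\label{sec:introduction}

When partners learn about each other only by doing something together, giving up the activity also means giving up the evidence. What they believe on the last day then governs the opportunities that follow. If beliefs have only just passed the point at which participation fails, those opportunities may still be valuable to both. If they have gone much further, stopping may be a relief to one of them. How far past that point can experience carry beliefs?

We answer this question in the model of \citet{zhang2026}. A proposer offers an activity to a responder, who pays a cost when joining is attributed to personal interest. The responder's preference changes from day to day around an unknown long-run propensity, their type. The activity is feasible only while the public forecast that the responder wants it is at most a participation threshold. It remains valuable to the responder, on average, up to a higher payoff threshold. Reports about the day's preference arrive only after participation.

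Zhang's central result is a ceiling on the forecast. It is the sum of two terms: the belief that one favorable report produces from the participation threshold, and a correction that grows with the persistence of preferences. The correction allows for a pair whose judgment of the type is already high while their forecast for today is still low. When the ceiling lies below the payoff threshold, every opportunity that learning blocks is a loss to both partners. The result requires limited persistence and a binary report with a finite likelihood ratio. At the model's baseline it says nothing about whether accurate reports benefit the responder, and that case is studied by simulation.

We show first that the situation behind the correction never arises. For any type distribution and any sequence of observations about daily preferences, the type judgment cannot set a record unless the belief about the current day is at least as high (Proposition~\ref{prop:max}). A judgment above the participation threshold therefore ends the activity at once and for good. It also follows that every stop begins with a favorable report, as Zhang observed in simulations.

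We then find the exact ceiling (Proposition~\ref{prop:ceiling}). It lies strictly below the first term of the earlier bound whenever reports are informative, and it needs neither of the earlier restrictions. For a given type distribution, it depends on the variance of that distribution after exponential tilting to the participation threshold. If only the mean and variance of types are given, it depends on the preference process through one number: the probability that a day of not wanting the activity is followed by a day of wanting it. Neither version can be lowered.

Exactness gives necessary and sufficient conditions for both partners to lose (Proposition~\ref{prop:payoffs}). For a guarantee that covers all type distributions, persistence drops out of the condition entirely. At Zhang's baseline, the ceiling for diary-based reports falls from 62.5\% to at most 54.0\%, against a simulated maximum of 53.4\%. Even exact reports cannot take the forecast to the payoff threshold of 75\%.

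Section~\ref{sec:literature} discusses earlier work and Section~\ref{sec:model} sets out the model. Sections~\ref{sec:reach} and~\ref{sec:payoffs} give the results on beliefs and payoffs, Section~\ref{sec:scope} states their limits, and Section~\ref{sec:conclusion} concludes.

\section{Related literature}\label{sec:literature}

The model, the two thresholds and the valuation of blocked opportunities are due to \citet{zhang2026}, whose Proposition~4.2 is the only earlier ceiling for this model that we know. We also borrow a device from the proof of Lemma~B.1 there, which shows that play without reports never blocks the activity. It writes the type posterior on a day of not wanting in terms of a positive combination of earlier posteriors. Here that representation is combined with a monotonicity property of the filter, which lets it handle arbitrary reports.

Evidence that depends on actions can stop arriving in other settings. With bounded private signals, public beliefs settle in a region where actions reveal nothing \citep{smith2000}. When only trade generates feedback about a seller whose quality changes, a bad record can exclude the seller permanently \citep{kovbasyuk2024}. In the second model the long-run mean is known. Here it is learned along with the current state, and the difficulty is that the two beliefs could move apart.

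Our variance bound uses the fact that a log-concave reweighting which preserves the mean reduces variability \citep{karlin1963,whitt1985}. \citet{ekstrom2021} and \citet{bayraktar2026} show in a related way that, at a fixed value of a posterior statistic, accumulated observations make the posterior more concentrated. Their observations are independent given the parameter. Persistence makes ours dependent, so log-concavity has to be proved. We obtain it from the theory of Pick functions \citep{donoghue1974}, by a half-plane induction of the kind used to show that recursively defined polynomials have real zeros \citep{heilmann1972}.

\section{Joint activity and public beliefs}\label{sec:model}

We restate the parts of Sections~3 and~4 of \citet{zhang2026} that we use, allowing a wider class of reports.

\subsection{The daily choice}\label{subsec:choice}

On day $j=1,2,\ldots$, the responder privately knows whether they want the activity, $\theta_j=H$, or not, $\theta_j=L$. The \emph{forecast} $P_j$ is the public probability of $H$ before the day's choice. Opportunities are public, exogenous and independent of types and preferences, and each day brings one with positive probability whatever the past. The proposer wants the activity with probability $\eta\in(0,1)$, independently of everything else. It can take place only at a \emph{qualified opportunity}, one at which the proposer wants it.

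Implementation gives the proposer $v_\theta$ and the responder $d_\theta-\kappa q$, where $q$ is the public posterior on $H$ at implementation. Otherwise both receive zero. The parameters satisfy $0<v_L\le v_H$ and $0<d_L<d_H<\kappa$. Put
\[
\Delta=d_H-d_L,\qquad c_*=\frac{d_L}{\kappa},\qquad
\widehat p=\frac{d_L}{\kappa-\Delta},\qquad
\tau=\frac{\kappa-d_H}{\kappa-d_L}.
\]
The participation threshold $c_*$ lies below the payoff threshold $\widehat p<1$. Some equilibrium of the day's interaction implements the activity if and only if $P_j\le c_*$ \citep[Proposition~3.1 and Appendix~B.2]{zhang2026}. We call such days \emph{feasible} and the others \emph{blocked}. A \emph{stop} is a maximal run of blocked days.

Partners follow Zhang's prescribed stage behavior. At a feasible opportunity, a public draw selects one of three equilibria, which differ at qualified opportunities as follows.
\begin{itemize}
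\item With probability $\lambda(1-\chi)$, \emph{joint acceptance}: both preferences accept.
\item With probability $\lambda\chi$, \emph{mixed acceptance}: $H$ accepts, and $L$ accepts with the probability that makes the posterior after acceptance equal to $c_*$. A rejection reveals $L$.
\item With probability $1-\lambda$, there is no participation.
\end{itemize}
Here $\lambda\in(0,1]$ and $\chi\in[0,1]$. There is no participation on blocked days. Only mixed acceptance makes actions informative about the responder, so on a feasible day actions leave the posterior on $H$ at or below $c_*$.

Let $G_j$ equal $\lambda$ at a qualified opportunity and zero otherwise. Given the public history and the proposer's preference, the expected payoff of party $i$ is $G_j\phi_i(P_j)\mathbf 1\{P_j\le c_*\}$, where $i=1$ is the proposer, $i=2$ is the responder, and
\begin{equation}\label{eq:weights}
\begin{aligned}
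\phi_1(P)&=v_L\bigl[1-\chi+\chi P/c_*\bigr]+(v_H-v_L)P,\\
\phi_2(P)&=(1-\chi)\bigl[d_L-(\kappa-\Delta)P\bigr]+\chi\Delta P.
\end{aligned}
\end{equation}
Above $c_*$, these affine functions measure what a blocked opportunity is worth. There $\phi_1>0$, while $\phi_2(c_*)=c_*\Delta>0$ and $\phi_2$ can be negative only above $\widehat p$. Where it is negative, stopping \emph{protects} the responder.

\subsection{Preferences, reports and beliefs}\label{subsec:beliefs}

The responder's type $\pi\in(0,1)$ is unobserved. It has distribution $F$, mean $\bar\pi$ and \emph{dispersion} $R=\Var(\pi)/[\bar\pi(1-\bar\pi)]<1$. Given $\pi$, the first preference is $H$ with probability $\pi$. On each later day the preference is retained with probability $\gamma\in[0,1)$, the \emph{persistence}, and is otherwise drawn again in the same way. The probability of switching from $L$ to $H$ is therefore
\begin{equation}\label{eq:sigma}
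\sigma=\Pr(\theta_2=H\mid\theta_1=L)=(1-\gamma)(1-R)\bar\pi>0.
\end{equation}
Except in Proposition~\ref{prop:max}, we assume $\bar\pi\le c_*$, so that the first day is feasible.

After implementation, and only then, a public report arrives with probability $\zeta\in(0,1]$. It takes finitely many values. Its distribution may depend on the public history, and otherwise depends only on that day's preference. Reports have \emph{strength at most} $\Lambda\in[1,\infty]$ if no value has a likelihood ratio of $H$ to $L$ above $\Lambda$. A value is \emph{positive} if its ratio exceeds one. Zhang's \emph{fixed binary report} is positive with probability $k_H$ under $H$ and $k_L$ under $L$ on every day, and has strength $k_H/k_L$.

Let $q_j$ be the public posterior on $\theta_j=H$ at the end of day $j$. Let $m_j$, the \emph{type judgment}, be the posterior mean of $\pi$ at the same time, with $m_0=\bar\pi$. Then
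\begin{equation}\label{eq:forecast}
P_1=\bar\pi,\qquad P_{j+1}=\gamma q_j+(1-\gamma)m_j.
\end{equation}
On a blocked day, $q_j=P_j$ and $m_j=m_{j-1}$. On a feasible day, Bayes' rule gives
\begin{equation}\label{eq:Q}
q_j\le Q\equiv\frac{\Lambda c_*}{1-c_*+\Lambda c_*},
\end{equation}
with $Q=1$ when $\Lambda=\infty$. Statements about histories refer to those of positive probability.

\section{The reach of experience}\label{sec:reach}

Inequality~\eqref{eq:Q} controls the first term of the forecast. The problem is the type judgment, which accumulates evidence over many days. Feasibility directly gives only $m_{j-1}\le c_*/(1-\gamma)$. From this inequality, \citet[Proposition~4.2]{zhang2026} shows that for a fixed binary report with $k_L>0$, and for $\gamma\le1-c_*$, forecasts and type judgments are at most
\begin{equation}\label{eq:old}
\overline P=Q+\frac{\gamma}{1-\gamma}\cdot\frac{c_*}{1-c_*+\Lambda c_*}.
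\end{equation}

\subsection{A maximum principle for the type judgment}\label{subsec:max}

Our first result concerns Bayesian updating alone. It involves no threshold and no bound on the strength of evidence.

\begin{proposition}[A maximum principle]\label{prop:max}
Let $F$ be any distribution on $(0,1)$ and let $\gamma\in[0,1)$. Suppose that, given the public past, each day's observations depend on the type and the preference history only through that day's preference. Then, after every history and for every $j\ge1$,
\begin{equation}\label{eq:max}
\min\{q_j,m_0,\ldots,m_{j-1}\}\le m_j\le\max\{q_j,m_0,\ldots,m_{j-1}\}.
\end{equation}
\end{proposition}

Appendix~\ref{app:max} gives the proof, which combines two facts. First, today's preference was drawn on some earlier day or today, so the type posterior can be expressed through earlier posteriors. Second, consider how much the history raises the probability of $H$ for type $z$ above its unconditional value $z$. Divided by $z(1-z)$, this increase is nonincreasing in $z$, whatever the order and strength of the observations. A record type judgment would require the increase to be positive for high types, in an average sense. A lower belief about today would require it to be negative for low types. The second fact does not allow both.

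\begin{corollary}[How a stop begins]\label{cor:onset}
For any reports and any $\gamma\in[0,1)$:
\begin{enumerate}
\item[(i)] If day $j$ is feasible, then $m_0,\ldots,m_{j-1}\le c_*$.
\item[(ii)] If a stop begins on day $j+1$, day $j$ ended with a positive report, and $q_j\ge m_j$.
\item[(iii)] On the $k$th day of that stop the forecast is $m_j+\gamma^k(q_j-m_j)$, which is nonincreasing in $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $i$ be the first day with $m_i>c_*$, if there is one. Proposition~\ref{prop:max} gives $q_i\ge m_i$, so $P_{i+1}>c_*$. Nothing is learned on a blocked day, so each later forecast is an average of its predecessor and $m_i$. No day after $i$ is feasible, which proves (i). In (ii), day $j$ is feasible. If $q_j\le c_*$, then (i) and~\eqref{eq:max} give $m_j\le c_*$ and hence $P_{j+1}\le c_*$, a contradiction. Thus $q_j>c_*$, which requires a positive report, and~\eqref{eq:max} gives $m_j\le q_j$. Iterating~\eqref{eq:forecast} gives (iii).
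\end{proof}

Corollary~4.2(v) of \citet{zhang2026} leaves room for a stop that begins without a positive report, with a type judgment between $c_*$ and $c_*/(1-\gamma)$. None appeared in the 53 environments simulated there. By (ii), none exists.

\subsection{The exact ceiling}\label{subsec:ceiling}

Corollary~\ref{cor:onset} already keeps every forecast at or below $Q$, with no correction for persistence. How close it can come to $Q$ depends on how uncertain the type is when the last report arrives. Define the exponential tilts of $F$ by
\[
F_t(dz)=\frac{e^{tz}F(dz)}{\int e^{ty}F(dy)},\qquad t\in\mathbb R.
\]
If $F$ puts mass above $c_*$, there is a unique $t_*\ge0$ at which the mean of $F_t$ equals $c_*$. Let
\[
R_*=\frac{\Var(F_{t_*})}{c_*(1-c_*)}
\]
be the dispersion of that tilt. If $F$ puts no mass above $c_*$, let $R_*=0$. Define
\begin{equation}\label{eq:ceilings}
m^*=c_*+(Q-c_*)R_*,\qquad
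P^*=\gamma Q+(1-\gamma)m^*,\qquad
P^\circ=Q-(Q-c_*)\frac{\sigma}{c_*}.
\end{equation}

\begin{proposition}[The exact ceiling]\label{prop:ceiling}
Let $\gamma\in[0,1)$, $\Lambda\in[1,\infty]$ and $\bar\pi\le c_*$.
\begin{enumerate}
\item[(i)] If reports have strength at most $\Lambda$, then on every day and after every history,
\[
m_j\le m^*,\qquad P_j\le P^*\le P^\circ\le Q.
\]
\item[(ii)] Let $\chi<1$ and $\Lambda>1$, and fix a distribution $F$ with mass above $c_*$. Over all reports of strength at most $\Lambda$, all days and all histories, the supremum of the forecast is $P^*$ and that of the type judgment is $m^*$.
\item[(iii)] Let $\chi<1$. Fix a binary report with $0\le k_L<k_H\le1$ and strength $\Lambda$, a mean $\bar\pi$ and a dispersion $R\in(0,1)$. Over all type distributions with this mean and dispersion, all days and all histories, the supremum of the forecast is $P^\circ$.
\end{enumerate}
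If $\bar\pi=c_*$, then $R_*=R$ and $P^*=P^\circ$, and this value is reached on day~2 after a report with likelihood ratio $\Lambda$.
\end{proposition}

Appendix~\ref{app:ceiling} gives the proof. Whenever $\Lambda>1$ and~\eqref{eq:old} applies, $P^*\le P^\circ<Q\le\overline P$. Part (iii) uses Zhang's fixed report, so $P^\circ$ is the best bound that can be stated in the original model in terms of $(\bar\pi,R,\gamma,k_H,k_L)$.

The tilt appears because a history can raise the mean of the type distribution only while also narrowing it, or at best without narrowing it relative to the tilt. Many weak, widely spaced positive reports come arbitrarily close to that best case. One strong report then moves today's posterior by $Q-c_*$ and the type judgment by the fraction $R_*$ of that amount. Bunching reports to exploit persistence cannot do better, which is why $m^*$ does not depend on $\gamma$.

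\section{Who loses from experience}\label{sec:payoffs}

\subsection{When both partners lose}\label{subsec:lose}

For a finite set $\mathcal W$ of days, the \emph{window}, let $\mathcal U_i$ be party $i$'s expected total payoff. Let $\mathcal U_i^\varnothing$ be the same quantity without reports. As in \citet[Corollary~4.1]{zhang2026}, the difference is the value of the blocked opportunities:
\begin{equation}\label{eq:value}
\mathcal U_i-\mathcal U_i^\varnothing
=-\mathbb E\Bigl[\sum_{j\in\mathcal W}G_j\mathbf 1\{P_j>c_*\}\phi_i(P_j)\Bigr].
\end{equation}
The proposer never gains. For the responder, the ceiling settles the question.

\begin{proposition}[Exact conditions for a loss to both]\label{prop:payoffs}
Let $\gamma\in[0,1)$ and $\bar\pi\le c_*$.
\begin{enumerate}
\item[(i)] If reports have strength at most $\Lambda$ and $\phi_2(P^*)\ge0$, then $\mathcal U_i\le\mathcal U_i^\varnothing$ for both parties in every window. If $\phi_2(P^*)>0$, both inequalities are strict exactly when a qualified opportunity in the window is blocked with positive probability.
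\item[(ii)] If $F$ has mass above $c_*$ and $\phi_2(P^*)<0$, some reports of strength at most $\Lambda$ give $\mathcal U_2>\mathcal U_2^\varnothing$ in some window.
\item[(iii)] Fix $\gamma$ and a binary report with $0<k_L<k_H$, and let $\Lambda=k_H/k_L$. Both parties are weakly worse off than without reports, in every window and for every type distribution with mean at most $c_*$, if and only if
\begin{equation}\label{eq:condition}
\Lambda(\tau-\chi)\le1-\chi.
\end{equation}
\end{enumerate}
\end{proposition}

Appendix~\ref{app:payoffs} proves the proposition and derives~\eqref{eq:value} for our class of reports. With $\chi=0$, the condition in (i) is $P^*\le\widehat p$, and~\eqref{eq:condition} is $\Lambda\le1/\tau$. The sufficient condition obtained from~\eqref{eq:old} is
\[
\Lambda+\frac{\gamma/(1-\gamma)}{1-\widehat p}\le\frac1\tau.
\]
Its second term can thus be deleted, and what remains cannot be weakened without information about the type distribution.

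\subsection{How long a stop can protect the responder}\label{subsec:protection}

When $P^*>\widehat p$, a stop may protect the responder at first. Whether it can do so forever depends on $m^*$, and hence not on persistence.

\begin{corollary}[Temporary and lasting protection]\label{cor:protection}
Let reports have strength at most $\Lambda$. If $m^*<\widehat p$, the forecast can exceed $\widehat p$ on the $k$th day of a stop only if $\gamma^k(Q-m^*)>\widehat p-m^*$, and so only on finitely many days of each stop. If $m^*>\widehat p$ and $\chi<1$, some such reports lead with positive probability to a stop in which the forecast exceeds $\widehat p$ forever.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:onset}(iii) and Proposition~\ref{prop:ceiling}(i), the forecast on the $k$th day is at most $m^*+\gamma^k(Q-m^*)$. If $m^*>\widehat p$, Proposition~\ref{prop:ceiling}(ii) gives a history on which the type judgment comes to exceed $\widehat p$. By Corollary~\ref{cor:onset}, every later forecast is at least that judgment.
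\end{proof}

\subsection{The diary environments}\label{subsec:diary}

Zhang's numerical environments draw types from a Beta distribution. For these there is a closed-form bound on $R_*$, proved in Appendix~\ref{app:ceiling}.

\begin{lemma}[Beta types]\label{lem:beta}
If $F$ is a Beta distribution with mean $\bar\pi\le c_*$ and dispersion $R$, then
\[
R_*\le\frac{c_*R}{\bar\pi(1-R)+c_*R},
\]
with equality when $\bar\pi=c_*$.
\end{lemma}

The baseline of \citet[Section~5]{zhang2026}, chosen to be consistent with couples' diaries, has $\bar\pi=0.4$, $R=0.3$ and $\gamma=0.05$, so $\sigma=0.266$. Payoffs are $\kappa=3$, $d_L=A-\frac12$ and $d_H=A+\frac12$, where $A$ is the responder's utility from the proposer's gain. At the baseline $A=2$, we have $c_*=1/2$, $\widehat p=3/4$ and $\tau=1/3$. Table~\ref{tab:ceilings} evaluates the bounds.

\begin{table}[tbp]
\centering\small
\caption{Ceilings on the forecast at the baseline preference process}\label{tab:ceilings}
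\smallskip
\begin{tabular}{@{}lcccccc@{}}
\toprule
Report & $(k_H,k_L)$ & $A$ & $\widehat p$ & Earlier $\overline P$ & $P^\circ$ & Beta types\\
\midrule
Diary-shaped & $(0.264,0.173)$ & 2 & 0.750 & 0.625 & 0.549 & 0.540\\
Strong & $(0.9,0.1)$ & 2 & 0.750 & 0.906 & 0.688 & 0.653\\
Near-perfect & $(0.99,0.01)$ & 2 & 0.750 & 0.991 & 0.730 & 0.687\\
Exact & $(1,0)$ & 2 & 0.750 & not covered & 0.734 & 0.691\\
Near-perfect & $(0.99,0.01)$ & 1.75 & 0.625 & 0.987 & 0.623 & 0.613\\
Near-perfect & $(0.99,0.01)$ & 1.70 & 0.600 & 0.986 & 0.596 & 0.596\\
\bottomrule
\end{tabular}
\par\smallskip\begin{minipage}{0.95\linewidth}\footnotesize\emph{Notes:} Entries evaluate~\eqref{eq:old} and~\eqref{eq:ceilings}, rounded upward. The column $P^\circ$ holds for every type distribution with the baseline mean and dispersion. The last column bounds $P^*$ using Lemma~\ref{lem:beta}.\end{minipage}
\end{table}

The strong and near-perfect rows are the four diary-compatible experience comparisons in which Zhang's theory leaves open a gain for the responder \citep[Appendix~F.6]{zhang2026}. In each, $P^\circ<\widehat p$. The losses found there by simulation therefore hold in every window in which blocking occurs, and they do not depend on the Beta form.

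Three further conclusions hold at $A=2$. First, $P^\circ\le1-\sigma$, so no report of any accuracy can benefit the responder when $\sigma\ge1/4$. Second, \eqref{eq:condition} holds whenever $\Lambda\le3$. This covers the point estimates of all seven empirical reports in Zhang's Appendix~E.2, at every persistence and for every type distribution with mean at most $1/2$. The earlier condition covered the diary-shaped report only up to $\gamma\approx0.27$. Third, at the baseline mean and dispersion, inequality~\eqref{eq:Rstar} below gives $m^*\le0.72<\widehat p$. Protection within a stop is then temporary, whatever the persistence and the report.

\section{Robustness and scope}\label{sec:scope}

The upper bounds on beliefs use only three features of behavior: observations concern the current preference, blocked days reveal nothing, and actions on feasible days leave the posterior at or below $c_*$. They hold for any selection among the three stage equilibria based on the public history. The payoff comparisons require the same $\lambda$ and $\chi$ with and without reports. Like the result they improve, our ceilings take stage behavior and uninformative opportunities as given. We prove nothing about equilibria in which partners look ahead.

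Exactness has the meaning stated in Proposition~\ref{prop:ceiling}. If $\bar\pi<c_*$ and both the type distribution and a binary report are fixed, $P^*$ is an upper bound that need not be approached, because the available reports may be too coarse to imitate the tilt.

The maximum principle needs persistence to be the same for all types. Let the types $1/4$ and $3/4$ be equally likely, with persistence $0.99$ and $0$ respectively. Suppose day~1 reveals $L$, so that $m_0=1/2$ and $m_1=3/8$. The high type then has probability $100/101$ given $\theta_2=H$ and $100/1297$ given $\theta_2=L$. These average to more than one half, so an observation that sets $q_2=1/2$ gives $m_2>1/2$, contrary to~\eqref{eq:max}.

\section{Conclusion}\label{sec:conclusion}

A pair that learns only by participating cannot keep participating while its judgment of the responder's type rises above the participation threshold. Beliefs therefore pass the threshold by the effect of a single report, and the size of that effect is limited by the accuracy of the report and by how often preferences switch. These quantities give the exact ceiling on the forecast, and with it the exact conditions under which good experience is sure to remove only opportunities that both partners value on average.

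\appendix

\section{Proof of the maximum principle}\label{app:max}

\subsection{Updating type by type}

Fix a history. Let $e_j^H,e_j^L\ge0$, not both zero, be the likelihoods of day $j$'s observations under the two preferences, given the public past. For type $z$, let $r_j(z)$ and $\tilde r_j(z)$ be the probabilities of $\theta_j=H$ before and after those observations. Let $Z_j(z)$ be the likelihood of the history through day $j$. Then $Z_0=1$, $r_1(z)=z$ and
\begin{equation}\label{eq:recursion}
D_j=e_j^Hr_j+e_j^L(1-r_j),\quad
Z_j=Z_{j-1}D_j,\quad
\tilde r_j=\frac{e_j^Hr_j}{D_j},\quad
r_{j+1}=\gamma\tilde r_j+(1-\gamma)z.
\end{equation}
On $(0,1)$, induction gives $0<r_j<1$ and $Z_j>0$. The end-of-day type posterior $\mu_j$ is proportional to $Z_j\,dF$, and
\[
m_j=\int z\,d\mu_j,\qquad q_j=\int\tilde r_j\,d\mu_j.
\]
Everything in this appendix holds for arbitrary likelihood pairs in~\eqref{eq:recursion}, whether or not play can generate them. Define
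\[
\psi_j^H=\frac{Z_{j-1}r_j}{z},\qquad
\psi_j^L=\frac{Z_{j-1}(1-r_j)}{1-z},\qquad
u_j=\frac{\tilde r_j-z}{z(1-z)}.
\]

\begin{lemma}[The shape of the filter]\label{lem:shape}
For every $j\ge1$:
\begin{enumerate}
\item[(i)] $\psi_j^H$ and $\psi_j^L$ are polynomials, and each is a linear combination of $Z_0,\ldots,Z_{j-1}$ with nonnegative coefficients.
\item[(ii)] $\psi_j^H$ is positive and log-concave on $(0,1)$.
\item[(iii)] $u_j$ is nonincreasing on $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\psi_1^H=\psi_1^L=Z_0$, and~\eqref{eq:recursion} gives
\[
Z_j=e_j^Hz\,\psi_j^H+e_j^L(1-z)\psi_j^L,\qquad
\psi_{j+1}^\theta=\gamma e_j^\theta\psi_j^\theta+(1-\gamma)Z_j .
\]
The claim follows by induction.

(ii) The functions in~\eqref{eq:recursion} are rational with real coefficients. We claim that, on the half-plane $\Imag z>0$, $r_j$ is holomorphic with $\Imag r_j>0$, and $Z_{j-1}$ has no zero. This is true for $j=1$. Suppose it is true for $j$. Then $D_j$ is a positive constant if $e_j^H=e_j^L$, and has nonzero imaginary part otherwise. Hence $Z_j$ has no zero in the half-plane, $\tilde r_j$ is holomorphic there, and
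\begin{equation}\label{eq:pick}
\Imag\tilde r_j=\frac{e_j^He_j^L\,\Imag r_j}{|D_j|^2}\ge0.
\end{equation}
So $\Imag r_{j+1}\ge(1-\gamma)\Imag z>0$, which proves the claim.

The real polynomial $\psi_j^H=Z_{j-1}r_j/z$ thus has no zero in the upper half-plane, so all its zeros $y_k$ are real. It is positive on $(0,1)$, where $(\log\psi_j^H)''=-\sum_k(z-y_k)^{-2}\le0$.

(iii) By~\eqref{eq:pick}, $\tilde r_j$ is a real rational Pick function, so it has the form
\[
\tilde r_j(z)=a+bz+\sum_k\frac{w_k}{x_k-z},\qquad a,x_k\in\mathbb R,\quad b\ge0,\quad w_k>0.
\]
Indeed, it has no nonreal pole. Near a real pole or infinity, a leading term of higher order or of the opposite sign would have negative imaginary part at some points of the upper half-plane.

Since $0\le\tilde r_j\le1$ on $(0,1)$, no $x_k$ lies in $[0,1]$, and $\tilde r_j(0),\tilde r_j(1)\in[0,1]$. The identity
\[
\frac1{x-z}=\frac{1-z}{x}+\frac z{x-1}-\frac{z(1-z)}{x(x-1)(x-z)}
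\]
gives
\[
u_j(z)=\frac{\tilde r_j(0)}{z}-\frac{1-\tilde r_j(1)}{1-z}-\sum_k\frac{w_k}{x_k(x_k-1)}\cdot\frac1{x_k-z}.
\]
Because $x_k(x_k-1)>0$, every term, taken with its sign, is nonincreasing on $(0,1)$.
\end{proof}

\subsection{Records of the type judgment}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Write $\mu=\mu_j$, $u=u_j$ and $c=\max\{q_j,m_0,\ldots,m_{j-1}\}$, and suppose $m_j>c$. For each $i<j$ we have $\int(z-c)Z_i\,dF\le0$. Lemma~\ref{lem:shape}(i) therefore gives $\int(z-c)\psi_j^L\,dF\le0$. Also
\[
(1-zu)Z_j=\frac{1-\tilde r_j}{1-z}\,Z_j=e_j^L\psi_j^L.
\]
This shows that $zu$ is $\mu$-integrable and that $\int(z-c)(1-zu)\,d\mu\le0$. Hence
\begin{equation}\label{eq:two}
\int(z-c)\,zu\,d\mu\ge m_j-c>0,\qquad
\int(1-z)\,zu\,d\mu=q_j-m_j<0.
\end{equation}
Let $s=\int z^2\,d\mu\big/\int z\,d\mu$, so that $c<m_j\le s<1$. Since
\[
(1-c)(z-s)=(1-s)(z-c)-(s-c)(1-z),
\]
the two inequalities in~\eqref{eq:two} imply $\int(z-s)\,zu\,d\mu>0$. But $\int(z-s)z\,d\mu=0$, so Lemma~\ref{lem:shape}(iii) gives
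\[
\int(z-s)\,zu\,d\mu=\int z\,(z-s)\bigl[u(z)-u(s)\bigr]\,d\mu\le0.
\]
This contradiction proves the upper bound. Exchanging $H$ with $L$ and $\pi$ with $1-\pi$ gives the lower bound.
\end{proof}

\section{Proofs for the exact ceiling}\label{app:ceiling}

\subsection{Comparing type distributions}

The following facts are classical \citep{karlin1963,whitt1985}. We include their short proofs.

\begin{lemma}[Reweighting]\label{lem:reweight}
Let $\nu$ and $\nu'$ be probability measures on $(0,1)$ with $d\nu=\varphi\,d\nu'$, where $\varphi$ is positive on $(0,1)$.
\begin{enumerate}
\item[(i)] If $\varphi$ is nondecreasing, the mean of $\nu$ is at least that of $\nu'$. If $\varphi$ is nonincreasing, it is at most that of $\nu'$.
\item[(ii)] If $\varphi$ is log-concave and the means agree, then $\int z^2\,d\nu\le\int z^2\,d\nu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ is the mean of $\nu'$, the difference of the means is $\int(z-g)[\varphi(z)-\varphi(g)]\,d\nu'$, which gives (i). In (ii), $\{\varphi\ge1\}$ is a nonempty interval, with endpoints $x_1\le x_2$. Thus $(z-x_1)(z-x_2)(\varphi-1)\le0$ on $(0,1)$. Integrate against $\nu'$; the constant and linear terms vanish.
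\end{proof}

We also use the standard fact that, for nondegenerate $F$, the mean of $F_t$ is continuous and strictly increasing in $t$, and ranges over the interior of the convex hull of the support.

\begin{proof}[Proof of Lemma~\ref{lem:beta}]
Write $F=\mathrm{Beta}(a,b)$, where $a=\bar\pi(1-R)/R$ and $b=a(1-\bar\pi)/\bar\pi$. Let $b'=a(1-c_*)/c_*\le b$. Then $\mathrm{Beta}(a,b')$ has mean $c_*$ and dispersion $1/(a+b'+1)=c_*/(a+c_*)$, which is the stated bound. The density of $F_{t_*}$ relative to it is proportional to $(1-z)^{b-b'}e^{t_*z}$, which is log-concave. Lemma~\ref{lem:reweight}(ii) applies. If $\bar\pi=c_*$, both distributions equal $F$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:ceiling}(i)]
\emph{The type judgment.} If $F$ has no mass above $c_*$, then $m_j\le c_*=m^*$. Otherwise $F$ is nondegenerate. The judgment changes only on feasible days, so let day $j$ be feasible. By Corollary~\ref{cor:onset}(i), $m_0,\ldots,m_{j-1}\le c_*$. If $q_j\le c_*$, Proposition~\ref{prop:max} gives $m_j\le c_*$. It remains to treat $q_j\in(c_*,Q]$.

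Let $m^H$ and $m^L$ be the means of $\pi$ given the history before day $j$ and given $\theta_j=H$ or $\theta_j=L$. The day's observations depend only on $\theta_j$, so
\[
m_j=q_jm^H+(1-q_j)m^L.
\]
Apply Proposition~\ref{prop:max} with day $j$'s likelihoods replaced by a pair proportional to $c_*/P_j$ and $(1-c_*)/(1-P_j)$. These move today's posterior to $c_*$, so
\begin{equation}\label{eq:atthreshold}
c_*m^H+(1-c_*)m^L\le c_*.
\end{equation}

Next let $\nu$ be the probability measure proportional to $\psi_j^H\,dF$, and let $g$ be its mean. Lemma~\ref{lem:shape}(i) gives $g\le c_*$. Since $\nu$ is equivalent to $F$, its mean is interior to the convex hull of the support, so some $F_t$ with $t\le t_*$ has mean $g$. By Lemma~\ref{lem:shape}(ii), the density of $\nu$ relative to $F_t$ is log-concave. The type posterior given $\theta_j=H$ is proportional to $z\,d\nu$. Hence
\begin{equation}\label{eq:mH}
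m^H=\frac{\int z^2\,d\nu}{\int z\,d\nu}
\le\frac{\int z^2\,dF_t}{\int z\,dF_t}
\le\frac{\int z^2\,dF_{t_*}}{\int z\,dF_{t_*}}
=c_*+(1-c_*)R_*.
\end{equation}
The first inequality is Lemma~\ref{lem:reweight}(ii). The second is Lemma~\ref{lem:reweight}(i), applied to the normalizations of $z\,dF_{t_*}$ and $z\,dF_t$. Eliminating $m^L$ by~\eqref{eq:atthreshold}, and then using~\eqref{eq:mH} and $q_j>c_*$, we obtain
\[
m_j\le\frac{(1-q_j)c_*+(q_j-c_*)m^H}{1-c_*}\le c_*+(q_j-c_*)R_*\le m^*.
\]

\emph{The forecast.} We have $P_1\le c_*\le m^*\le P^*$. After a feasible day, \eqref{eq:forecast} and~\eqref{eq:Q} give $P_{j+1}\le\gamma Q+(1-\gamma)m^*=P^*$. After a blocked day, $P_{j+1}=\gamma P_j+(1-\gamma)m_j\le P^*$ by induction.

\emph{Comparison with $P^\circ$.} Suppose $F$ has mass above $c_*$. The normalizations of $(1-z)\,dF_{t_*}$ and $(1-z)\,dF$ have means $c_*(1-R_*)$ and $\bar\pi(1-R)$. Since $t_*\ge0$, Lemma~\ref{lem:reweight}(i) gives
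\begin{equation}\label{eq:Rstar}
R_*\le1-\frac{\bar\pi(1-R)}{c_*}.
\end{equation}
This also holds when $R_*=0$. Substituting it into $P^*=Q-(Q-c_*)(1-\gamma)(1-R_*)$ gives $P^*\le P^\circ$, and $P^\circ\le Q$ because $\sigma>0$.
\end{proof}

\subsection{Histories that approach the ceiling}\label{app:sharp}

Suppose that, before a report, the type has mean $g$ and dispersion $\rho$, and $r_j(z)=z$. Conditional on $H$ and $L$, the type means are $g+\rho(1-g)$ and $g(1-\rho)$. A report with likelihood ratio $\Lambda$ therefore gives
\begin{equation}\label{eq:last}
q=\frac{\Lambda g}{1-g+\Lambda g},\qquad m=g+\rho\,(q-g),
\end{equation}
with $q=1$ if $\Lambda=\infty$. When $\bar\pi=c_*$, we have $R_*=R$, and applying~\eqref{eq:last} on day~1 proves the last assertion of Proposition~\ref{prop:ceiling}, together with (ii) and (iii) in that case. Assume from now on that $\bar\pi<c_*$.

A \emph{spaced history} has joint acceptance and a report on days $1,K+1,\ldots,nK+1$, and no informative observation on any other day. Let the reports have likelihoods $(\ell_i^H,\ell_i^L)$, for $i=0,\ldots,n$. On each report day, \eqref{eq:recursion} gives $|r_j(z)-z|\le\gamma^K$. Hence, as $K\to\infty$, the type posterior before report $i$ converges in total variation to
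\[
\nu_i(dz)\propto\prod_{k<i}\bigl[\ell_k^Hz+\ell_k^L(1-z)\bigr]F(dz),
\]
and the forecast on that day converges to the mean of $\nu_i$.

If $\nu_0,\ldots,\nu_n$ all have means strictly below $c_*$, every report day is feasible for large $K$. The history then has positive probability: joint acceptance with a report is possible on each report day since $\chi<1$, and the proposer may not want the activity on the other days. If the last report has likelihood ratio $\Lambda$, the beliefs after it converge to~\eqref{eq:last}, with $g$ and $\rho$ the mean and dispersion of $\nu_n$.

\begin{proof}[Proof of Proposition~\ref{prop:ceiling}(ii)]
Choose $t\in(0,t_*)$ and $n$ so large that $1+t/n\le\Lambda$. Use binary reports, the first $n$ positive with likelihood ratio $1+t/n$ and the last positive with ratio $\Lambda$. Then $\nu_i$ is proportional to $(1+tz/n)^i\,dF$. For $i\le n$, the function $(1+tz/n)^ie^{-tz}$ is nonincreasing. By Lemma~\ref{lem:reweight}(i), the mean of $\nu_i$ is at most that of $F_t$, which is below $c_*$.

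Let $K\to\infty$, then $n\to\infty$, then $t\uparrow t_*$. The mean and dispersion of $\nu_n$ tend to $c_*$ and $R_*$. By~\eqref{eq:last}, the final beliefs tend to $Q$ and $m^*$, and the next forecast tends to $P^*$. Part (i) gives the reverse inequalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ceiling}(iii)]
For $\max\{c_*,\bar\pi+R(1-\bar\pi)\}<y<1$, put
\[
x=x(y)=\bar\pi-\frac{R\bar\pi(1-\bar\pi)}{y-\bar\pi}\in(0,\bar\pi).
\]
The distribution on $\{x,y\}$ with mean $\bar\pi$ has dispersion $R$. Write $k(z)=k_Hz+k_L(1-z)$. In passing from $\nu_i$ to $\nu_{i+1}$, a positive report raises the log odds of $y$ against $x$ by $\alpha$, and a negative report lowers them by $\beta$, where
\[
\alpha=\log\frac{k(y)}{k(x)}>0,\qquad
\beta=\log\frac{1-k(x)}{1-k(y)}>0.
\]
If $n_+\alpha=n_-\beta$ for positive integers $n_+$ and $n_-$, then
\[
\Bigl[\frac{k(y)}{k(x(y))}\Bigr]^{n_+}\Bigl[\frac{1-k(y)}{1-k(x(y))}\Bigr]^{n_-}=1.
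\]
The left side is a rational function of $y$. It is unbounded as $y\to\infty$, because $k_H>k_L$ and $k(x(y))\to k(\bar\pi)\in(0,1)$. So the equation has finitely many solutions for each pair $(n_+,n_-)$, and $\alpha/\beta$ is irrational for all but countably many $y$.

For such a $y$, the numbers $n_+\alpha-n_-\beta$ with integers $n_+,n_-\ge0$ are dense in $\mathbb R$. We can therefore choose $n_-$ negative reports, followed by $n_+$ positive ones, after which the mean $g$ is below $c_*$ and as close to it as we wish. The means along the way fall from $\bar\pi$ and then rise to $g$, so all are below $c_*$. End with one more positive report.

The dispersion before this last report is $(g-x)(y-g)/[g(1-g)]$. Let $K\to\infty$, then $g\uparrow c_*$, then $y\uparrow1$ outside the countable exceptional set. Since $x\to\bar\pi(1-R)$, the dispersion tends to $1-\bar\pi(1-R)/c_*$. By~\eqref{eq:last} and~\eqref{eq:forecast}, the next forecast tends to
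\[
Q-(Q-c_*)\frac{(1-\gamma)\bar\pi(1-R)}{c_*}=P^\circ.
\]
Part (i) gives the reverse inequality.
\end{proof}

\section{Proofs for the payoff comparisons}\label{app:payoffs}

We first derive~\eqref{eq:value}, following the argument of \citet[Proposition~4.1]{zhang2026}. Opportunities are public, the proposer's preference is independent of everything else, and $P_j$ is a conditional probability. Hence $\mathbb E[G_jP_j]=\mathbb E[G_j\mathbf 1\{\theta_j=H\}]$. Since $\phi_i$ is affine, $\mathbb E[G_j\phi_i(P_j)]$ is the same with and without reports. Without reports no day is blocked, by Corollary~\ref{cor:onset}(ii). Subtracting the two expected payoffs leaves~\eqref{eq:value}.

\begin{proof}[Proof of Proposition~\ref{prop:payoffs}]
(i) Blocked forecasts lie in $(c_*,P^*]$, where $\phi_1>0$. The function $\phi_2$ is affine and positive at $c_*$. It is therefore nonnegative on this interval if $\phi_2(P^*)\ge0$, and positive if $\phi_2(P^*)>0$. Apply~\eqref{eq:value}.

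(ii) The inequality $\phi_2(P^*)<0$ requires $\chi<1$ and $\Lambda>1$. Appendix~\ref{app:sharp} gives a spaced history of positive reports, ending on some day $J$, with $P_{J+1}>c_*$ and $\phi_2(P_{J+1})<0$. If $\bar\pi=c_*$, it consists of one report on day $J=1$. Use each scheduled binary report on its scheduled day, provided that day has joint acceptance and the informative observations so far are exactly the earlier scheduled positive reports. In all other cases let reports be uninformative.

Consider any history that is blocked on day $J+1$. By Corollary~\ref{cor:onset}(ii), its current stop began after a positive report, and hence after an initial segment of the scheduled reports. Nothing is learned during a stop. If that segment were incomplete, the forecast on the next scheduled day would equal the one in the spaced history, which is feasible, and the stop would have ended by day $J$. So the segment is complete and the forecast is $P_{J+1}$. This event has positive probability, and~\eqref{eq:value} gives $\mathcal U_2>\mathcal U_2^\varnothing$ for $\mathcal W=\{J+1\}$.

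(iii) We have $\phi_2(0)=(1-\chi)d_L$, $\phi_2(1)=(\kappa-d_L)(\chi-\tau)$ and $(1-c_*)d_L=c_*(\kappa-d_L)$. Hence
\[
\phi_2(Q)=\frac{(1-c_*)\phi_2(0)+\Lambda c_*\phi_2(1)}{1-c_*+\Lambda c_*}
=\frac{c_*(\kappa-d_L)}{1-c_*+\Lambda c_*}\bigl[1-\chi-\Lambda(\tau-\chi)\bigr],
\]
so~\eqref{eq:condition} is equivalent to $\phi_2(Q)\ge0$. If it holds, then $\phi_2(P^*)\ge0$ for every $F$, because $c_*\le P^*\le Q$, and (i) applies.

If it fails, take $F$ with mean $c_*$ and dispersion close enough to one that $P^*>c_*$ and $\phi_2(P^*)<0$. This is possible because $P^*\to Q$ as $R\to1$. On day~1, acceptance leaves the posterior at $c_*$. Day~2 is then blocked exactly when day~1 ends with a positive report, in which case $P_2=P^*$. By~\eqref{eq:value}, the responder strictly gains in the window $\{2\}$.
\end{proof}

\end{document}
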